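\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{subsection}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The quasi-sure Rohde--Schramm theorem and its failure for $\kappa\geq4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Loewner chain driven by $\sqrt\kappa$ times a Brownian motion is
almost surely generated by a curve. We prove that this holds
quasi-surely, in the sense of Malliavin's capacities, if and only if
$\kappa<4$. The same condition is necessary and sufficient for the SLE
trace to have a quasi-continuous version. For $4<\kappa\leq9$ we also
show that there are exceptional times without a trace when the driving
path evolves by the Ornstein--Uhlenbeck process.
\end{abstract}

{\bf MSC-classification}: 60J67, 60H07, 60J45, 30C35

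\section{Introduction}

SLE$_\kappa$, introduced in [S00], is the Loewner chain driven by
$\sqrt\kappa\,\omega$, where $\omega$ is a Brownian path. Let $N_\kappa$
be the set of paths for which the chain is not generated by a curve on
$[0,1]$. The Rohde--Schramm theorem states that $N_\kappa$ has Wiener
measure zero. It was proved in [RS05] for $\kappa\neq8$ and in [LSW04]
for $\kappa=8$; see also [AM22].

Null sets of Wiener space are measured more finely by the capacities
$\Cp_{r,p}$. A property holds quasi-surely if it holds outside a slim
set, that is, a set on which all these capacities vanish. For the
It\^o map the quasi-sure theory is well developed. Solutions of
stochastic differential equations with smooth coefficients have
quasi-continuous versions ([R90], [MN93]), and the Brownian rough path
exists quasi-surely (see [BGQ16]).

[FS17] compared the map $\omega\mapsto\mathrm{SLE}_\kappa$ with the It\^o
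map, and pointed out how little the existence proofs say about
$N_\kappa$. The deterministic conditions for a trace in [MR05], [Li05]
and [FS17] are not satisfied by Brownian paths. [JRW14] constructed the
traces simultaneously for $\kappa<8(2-\sqrt3)$, and [FTY21] extended
this to $\kappa<8/3$. These results vary only the parameter $\kappa$.
In [Mg20] the term quasi-sure refers to a family of mutually singular
laws, and not to capacities on Wiener space. To our knowledge it was
not known for any $\kappa>0$ whether $N_\kappa$ is slim.

We answer this question for every $\kappa$:

i) If $\kappa<4$, then $N_\kappa$ is slim (Theorem 4.2).

ii) If $\kappa\geq4$, then $\Cp_{1,p}(N_\kappa)>0$ for some $p<\infty$.
Every $p>1$ works for $4<\kappa<8$, and $p=2$ works for
$8\leq\kappa\leq9$ (Theorems 4.7, 4.9 and 4.11).

It follows that the trace has a quasi-continuous version exactly when
$\kappa<4$. It also follows that SLE$_6$ and SLE$_8$ cease to be curves
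at exceptional times of the Ornstein--Uhlenbeck dynamics. The exponent
$p$ in ii) must tend to infinity with $\kappa$ (Proposition 5.3). We do
not determine the least $p$ for $\kappa=4$ or $\kappa\geq8$.

For i) we prove a derivative estimate which survives a small
perturbation of the path at every scale. For ii) we prove a maximal
inequality over families of adapted Cameron--Martin shifts. We then
construct a family of finite box dimension which, with positive
probability, contains a shift that destroys the trace.

Section 2 collects known facts. Section 3 contains an upper and a lower
estimate for capacities, and section 4 applies them to $N_\kappa$.
Quasi-continuity and exceptional times are treated in section 5.

\section{Preliminary}

Constants $c,C>0$ may depend on $\kappa$ and may change between lines.

\subsection{Capacities on Wiener space}

We refer to [Ma97] for this subsection. Let $\Omega=C_0([0,1];\mathbb R)$
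with the supremum norm and Wiener measure $P$. The Ornstein--Uhlenbeck
semigroup is
$$T_\tau F(\omega)=\int F\big(e^{-\tau}\omega+\sqrt{1-e^{-2\tau}}\,\omega'\big)P(d\omega').$$
Let $\mathcal L$ be its generator. For $r>0$ and $1<p<\infty$, put
$\|F\|_{r,p}=\|(I-\mathcal L)^{r/2}F\|_p$. Then
$\|T_\tau F\|_{r,p}\leq C_{r,p}\tau^{-r/2}\|F\|_p$ for $\tau\leq1$. By
Meyer's inequalities, $\|F\|_{1,p}$ is equivalent to
$\|F\|_p+\|\nabla F\|_p$, where $\nabla$ is the Malliavin derivative.

\medskip\noindent{\bf Definition 2.1} For an open set $O$, let
$$\Cp_{r,p}(O)=\inf\{\|F\|_{r,p}^p:\ F\geq1\ \textrm{a.e. on } O\}.$$
For other sets take the infimum over open supersets. A set is slim if
all its capacities vanish. A map on $\Omega$ is quasi-continuous if,
for all $r,p$ and $\eps>0$, its restriction to the complement of some
open set $O$ with $\Cp_{r,p}(O)<\eps$ is continuous.

\medskip
The capacities are countably subadditive.

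\medskip\noindent{\bf Theorem 2.2} ([F84]) A Borel set has positive
$\Cp_{1,2}$ if and only if the stationary Ornstein--Uhlenbeck process
on $\Omega$ visits it with positive probability.

\subsection{Basic notions on Loewner chains}

For $U\in\Omega$, let $\partial_tg_t=2/(g_t-U_t)$ and $g_0(z)=z$. Then
$g_t$ maps a domain $H_t\subset\mathbb H$ conformally onto the upper
half-plane $\mathbb H$. Put $f_t(z)=g_t^{-1}(z+U_t)$. A continuous curve
$\gamma:[0,1]\to\overline{\mathbb H}$ is a trace of $U$ if $H_t$ is the
unbounded component of $\mathbb H\setminus\gamma[0,t]$ for every $t$.
Thus $N_\kappa=\{\omega:\sqrt\kappa\,\omega\textrm{ has no trace}\}$.

\medskip\noindent{\bf Theorem 2.3} ([RS05], [La05]) $U$ has a trace if
and only if $\lim_{y\downarrow0}f_t(iy)$ exists for all $t$ and is
continuous in $t$. In this case $f_t$ extends continuously to
$\overline{\mathbb H}$, and $f_t(0)=\gamma(t)$.

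\medskip
For a continuous $V$ with $V_0=0$, the reverse flow from $z\in\mathbb H$ is
\begin{equation}\label{rev}
Z_u=z-\int_0^u\frac{2}{Z_v}\,dv-V_u .
\end{equation}
Write $Y=\operatorname{Im}Z$. Taking real and imaginary parts gives
\begin{equation}\label{revb}
\begin{gathered}
|\operatorname{Re}Z_u|\leq|\operatorname{Re}z|+\osc(V;[0,u]),\qquad Y_u^2\leq Y_0^2+4u,\\
\log(Y_u/Y_0)=2\int_0^u|Z_v|^{-2}dv .
\end{gathered}
\end{equation}
If $V_u=U_{t-u}-U_t$, then $f_t(z)=f_{t-u}(Z_u)$. For $z=iy$ we have
\begin{equation}\label{der}
y|f_t'(iy)|=Y_t\exp\Big(-4\int_0^tY_u^2|Z_u|^{-4}du\Big).
\end{equation}

\noindent{\bf Theorem 2.4} ([SZ10], Propositions 2.3 and 2.4) Let
$\kappa<8$ and $\alpha=8/\kappa-1$, and run SLE$_\kappa$ for all positive
times. Let $\mathcal C_\eps$ be the set of $x>0$ for which
$(g_t(x)-U_t)/g_t'(x)\leq\eps$ at some time before $x$ is swallowed.
Then for $0<x<x'$,
$$P(x\in\mathcal C_\eps)=(\eps/x)^\alpha\wedge1,\qquad
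P(x,x'\in\mathcal C_\eps)\leq C\eps^{2\alpha}x^{-\alpha}(x'-x)^{-\alpha}.$$

We also use the fact that for $\kappa>4$, two given points $0<x<x'$ are
swallowed at different times with positive probability ([RS05], [La05]).

\section{Two estimates for capacities}

The first estimate turns a probability bound with some room in it into
a capacity bound. It is in the spirit of the large deviation principle
of [Y93].

\medskip\noindent{\bf Lemma 3.1} Let $S$ be a continuous seminorm on
$\Omega$, and let $b>0$ satisfy $P(S\leq b)\geq1/2$. Suppose that
$|\Phi(\omega)-\Phi(\omega')|\leq\ell S(\omega-\omega')$. Then for
$a\in\mathbb R$ and $\chi>0$,
$$\Cp_{r,p}(\Phi>a+\chi\textrm{ or }S>3b)\leq
C_{r,p}(1+b\ell/\chi)^{rp}\,P(\Phi>a\textrm{ or }S>b).$$

{\bf Proof.} Let $O$ be the open set on the left and $A$ the set on the
right. Put $\sqrt\tau=\frac15\min\{1,\chi/(b\ell)\}$. Take $\omega\in O$
and $\omega'$ with $S(\omega')\leq b$, and let
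$\tilde\omega=e^{-\tau}\omega+\sqrt{1-e^{-2\tau}}\omega'$.

If $S(\omega)>3b$, then $S(\tilde\omega)>b$. Otherwise
$S(\tilde\omega-\omega)\leq3b\tau+b\sqrt{2\tau}\leq\chi/\ell$, and so
$\Phi(\tilde\omega)>a$. Hence $2T_\tau1_A\geq1$ on $O$. Since
$\|T_\tau1_A\|_{r,p}^p\leq C\tau^{-rp/2}P(A)$, the lemma follows. $\Box$

\medskip
Let $B$ be a Brownian motion on $[0,\infty)$. A \emph{shift} is an
adapted, absolutely continuous process $h$ with $h_0=0$ and
$$\|h\|:=\operatorname{ess\,sup}\Big(\int_0^\infty\dot h_t^2dt\Big)^{1/2}<\infty.$$
We regard $B+h$ as an element of $\Omega$ by restriction. A family of
shifts has \emph{dimension at most} $d$ if, for all $\eps\leq1$, it is
covered by $C\eps^{-d}$ balls of radius $\eps$ in this norm.

\medskip\noindent{\bf Theorem 3.2} Let $\mathcal A$ be a countable family
of shifts of dimension at most $d$, and let $p>d\geq1$. Then
$$E\Big[\sup_{h\in\mathcal A}|F(B+h)|\Big]\leq C_{\mathcal A,p}\|F\|_{1,p}.$$

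{\bf Proof.} Fix $p_1\in(d,p)$. By Girsanov's theorem and H\"older's
inequality, $\|G(B+h)\|_{p_1}\leq C\|G\|_p$, uniformly over bounded sets
of shifts. Apply this to $G=|\nabla F|$ along the segment between two
members $h,h'$ of $\mathcal A$. We obtain
$$\|F(B+h)-F(B+h')\|_{p_1}\leq C\|h-h'\|\,\|F\|_{1,p},$$
first for smooth cylindrical $F$ and then by density.

Now use Kolmogorov's chaining argument with $2^{-j}$-nets of
$\mathcal A$. At step $j$ there are at most $C2^{jd}$ increments, and
their maximum has expectation at most $C2^{jd/p_1}2^{-j}\|F\|_{1,p}$.
These bounds are summable. $\Box$

\medskip\noindent{\bf Corollary 3.3} Let $\mathcal A$ and $p$ be as above,
and let $N\subset\Omega$. If the closure of $\{B+h:h\in\mathcal A\}$ meets
$N$ on an event $E_0$ of positive probability, then $\Cp_{1,p}(N)>0$.

{\bf Proof.} Let $O\supset N$ be open, and let $F\geq1$ a.e. on $O$. Each
$B+h$ has an absolutely continuous law. So almost surely
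$|F(B+h)|\geq1_O(B+h)$ for all $h\in\mathcal A$. On $E_0$ some $B+h$ lies
in $O$. Hence $P(E_0)\leq C\|F\|_{1,p}$. $\Box$

\section{Applications to the existence of the trace}

\subsection{The case $\kappa<4$}

Extend $\omega$ to $[-1,1]$ by $\omega(t-1)=\omega(t)-\omega(1)$. Put
$$V^t_u=\sqrt\kappa\,(\omega(t-u)-\omega(t)),\qquad t,u\in[0,1].$$
Each $V^t$ has the law of $\sqrt\kappa B$. For an integer $L\geq3$, let
$$\zeta_k(t)=L^k\osc(V^t;[0,L^{-2k}]),\qquad
S_n=\sup_t\frac1n\sum_{k=0}^n\zeta_k(t),\qquad b=4\log L.$$

Suprema over $t$ will be reduced to the grid of mesh $n^{-4}L^{-2n}$.
Outside an event of probability $O(e^{-cn^2})$, the oscillation of
$\omega$ on every interval of this length is at most $L^{-n}/n$. Moving
$t$ to the grid then changes $L^nV^t$ by $O(1/n)$ in the supremum norm.

For fixed $t$, the variables $\xi_j=L^j\osc(V^t;[L^{-2j-2},L^{-2j}])$ are
independent, and $\zeta_k\leq\sum_{j\geq k}L^{k-j}\xi_j$. Hence
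$\sum_{k\leq n}\zeta_k\leq\sum_jw_j\xi_j$ with $0\leq w_j\leq2$ and
$\sum_jw_j\leq2(n+1)$. By Jensen's inequality,
$E\exp(\sum_{k\leq n}\zeta_k)\leq C_0^{n+1}$, where $C_0$ does not depend
on $L$. If $L\geq3C_0$, Markov's inequality at the level $3n\log L$ and
a union bound over the grid give
\begin{equation}\label{Sn}
P(S_n>b)\leq C_L2^{-n}.
\end{equation}
In particular, almost surely $\liminf_k\zeta_k(t)\leq b$ for all $t$.

\medskip\noindent{\bf Lemma 4.1} There is a constant $C_1$ with the
following property. For all $\varrho\in(0,1)$ and $A>0$, there are
$\eta>0$ and a Lipschitz function $\phi:C_0([0,1/2])\to[0,1]$ such that

i) $P(\phi(\sqrt\kappa B)>0)\leq C_1\varrho^{1+4/\kappa}$;

ii) if $\phi(V)<1$, then every solution of (\ref{rev}) with
$|z|\leq\varrho$ satisfies
$$\int_0^{1/2}|Z|^{-2}du>A\qquad\textrm{or}\qquad\int_0^{1/2}Y^2|Z|^{-4}du>\eta.$$

{\bf Proof.} Let $\mathcal B_\eta$ be the closure of the set of $V$ for
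which some solution with $|z|\leq\varrho$ violates both inequalities.

Let $V\in\bigcap_\eta\mathcal B_\eta$. Take $V^n\to V$ with such solutions
$Z^n$ for $\eta=1/n$. The derivatives of $Z^n+V^n$ are bounded in $L^2$,
so a subsequence of $Z^n$ converges uniformly to some $Z$. By Fatou's
lemma, $\int|Z|^{-2}du\leq A$ and $Z$ is real. The functions $1/Z^n$ are
uniformly integrable, so $Z$ solves (\ref{rev}) with $|Z_0|\leq\varrho$.

Suppose in addition that $V$ is a typical path of $\sqrt\kappa B$. By
the consequence of (\ref{Sn}) noted above, every $u_0\in(0,1/2]$ is the
right endpoint of arbitrarily short intervals $I$ with
$\osc(V;I)\leq C|I|^{1/2}$. If $Z_{u_0}=0$, the Cauchy--Schwarz
inequality gives $|Z|\leq(C+2\sqrt A)|I|^{1/2}$ on $I$. Then
$\int_IZ^{-2}du\geq(C+2\sqrt A)^{-2}$, which contradicts the
integrability of $Z^{-2}$.

So $Z$ has no zero in $(0,1/2]$. By comparison, one of the real
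solutions started at $\pm\varrho$ survives until time $1/2$. Up to a
constant factor, these solutions are Bessel processes of dimension
$1-4/\kappa$. Their lifetime has the law of $\varrho^2/(2\kappa G)$,
where $G$ is a gamma variable with parameter $1/2+2/\kappa$. Therefore
$$P\Big(\sqrt\kappa B\in\bigcap_\eta\mathcal B_\eta\Big)\leq C\varrho^{1+4/\kappa}.$$
Choose first $\eta$ and then $\eta'$ small, and put
$\phi(V)=(1-\operatorname{dist}(V,\mathcal B_\eta)/\eta')^+$. $\Box$

\medskip\noindent{\bf Theorem 4.2} Let $\kappa<4$. There are $L$,
$\vartheta>0$ and open sets $O_n$, with
$\Cp_{r,p}(O_n)\leq C_{r,p}2^{-n}$ for all $r,p$, such that for
$\omega\notin O_n$,
\begin{equation}\label{hol}
y|f_t'(iy)|\leq Cy^\vartheta,\qquad t\in[0,1],\quad L^{-n-1}<y\leq L^{-n}.
\end{equation}
In particular, $N_\kappa$ is slim.

{\bf Proof.} 1. Since $\kappa<4$, we can fix $\chi>0$ with
$(1-5\chi)(1+4/\kappa)>2$. Put $\varrho=(3b/\chi+3)/L$ and
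$A=2\chi^{-1}\log L$. Take $L\geq3C_0$ so large that $\varrho<1$ and
$$2\big(C_1\varrho^{1+4/\kappa}\big)^{1-5\chi}\leq L^{-2}/3 .$$
Let $\eta$ and $\phi$ be given by Lemma 4.1. For $0\leq u\leq1/2$, put
$$V^{t,k}_u=L^k\big(V^t_{L^{-2k-2}+L^{-2k}u}-V^t_{L^{-2k-2}}\big),\qquad
\Phi_n=\sup_t\frac1n\sum_{k=0}^{n-1}\phi(V^{t,k}).$$

For fixed $t$, the blocks $V^{t,k}$ are independent copies of
$\sqrt\kappa B$. The probability that more than $(1-5\chi)n$ of the $n$
terms are positive is thus at most $3^{-n}L^{-2n}$. The reduction to
the grid gives $P(\Phi_n>1-4\chi)\leq C2^{-n}$. Moreover,
$$|\Phi_n(\omega)-\Phi_n(\omega')|\leq\operatorname{Lip}(\phi)\,S_n(\omega-\omega').$$
By (\ref{Sn}) and Lemma 3.1, the sets
$O_n=\{\Phi_n>1-3\chi\}\cup\{S_n>3b\}$ satisfy the capacity bound.

2. Let $\omega\notin O_n$, and let $t,y$ be as in (\ref{hol}). Solve
(\ref{rev}) on $[0,1]$ with $V=V^t$ and $z=iy$. The two integrals in
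Lemma 4.1 are invariant under Brownian scaling. We count blocks.

At least $3\chi n$ blocks have $\phi(V^{t,k})<1$. At most $\chi n$ blocks
have $\zeta_{k+1}(t)>3b/\chi$. On the others, (\ref{revb}) shows that the
rescaled solution starts within distance $\varrho$ of $0$. Finally,
$\int_0^1|Z|^{-2}du\leq2n\log L$ by (\ref{revb}), so this integral exceeds
$A$ on at most $\chi n$ blocks. At least $\chi n$ blocks remain, and hence
$$\int_0^1Y^2|Z|^{-4}du\geq\chi\eta n .$$
Since $2\int_t^1Y^2|Z|^{-4}du\leq\log(Y_1/Y_t)$, formula (\ref{der}) gives
$$y|f_t'(iy)|\leq Y_1\exp\Big(-2\int_0^1Y^2|Z|^{-4}du\Big)\leq3e^{-2\chi\eta n}.$$

This proves (\ref{hol}). If $\omega$ lies in only finitely many $O_n$,
then $f_t(iy)$ converges uniformly in $t$ as $y\downarrow0$. By Theorem
2.3, $N_\kappa\subset\bigcup_{n\geq n_0}O_n$ for every $n_0$. $\Box$

\subsection{Boundary trajectories}

We first give a deterministic obstruction to the trace. It involves
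only one boundary point.

\medskip\noindent{\bf Lemma 4.3} Let $x>0$, and suppose that
$X_t=g_t(x)-U_t$ first reaches $0$ at a time $T\leq1$. Put
$K_t=X_t/g_t'(x)$. If
$$\inf_{t<T}K_t>0,\qquad\liminf_{t\uparrow T}K_t<\infty,\qquad
\Lambda:=\int_0^T\frac{dt}{X_t^2K_t}<\infty,$$
then $U$ has no trace.

{\bf Proof.} 1. For $z\in\mathbb H$ near $x$, let
$w_t=(g_t(z)-g_t(x))/g_t'(x)$. Then $g_t(z)-U_t=g_t'(x)(K_t+w_t)$ and
$$\partial_t\frac1{w_t}=-\frac{2}{X_t^2(K_t+w_t)} .$$
As long as $|w|\leq\frac12\inf K$, we have $|1/w_t-1/w_0|\leq4\Lambda$.
Fix a sufficiently small $y>0$. By continuity, every $z\in\mathbb H$ with
$|z-x|\leq2y$ lies in $H_t$ for all $t<T$, and satisfies
$|w_t-w_0|\leq|w_0|/3$.

Take $z=x+iy$ and put $z_t=g_t(z)-U_t$. Then
$\operatorname{dist}(z,\partial H_t)\geq y$ and $|z_t|\leq2X_t\to0$. Along
a sequence $t_n\uparrow T$ on which $K$ is bounded,
\begin{equation}\label{cone}
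|z_{t_n}|\leq C\operatorname{Im}z_{t_n}.
\end{equation}

2. Suppose that $\gamma$ is a trace. Let $t=t_n$ and $\varrho=|z_t|$, with
$n$ large. Run the reverse flow with $V_u=U_{t-u}-U_t$ from the real
points $\pm\varrho$. Their distance $\Delta$ satisfies
$\dot\Delta\leq-8/\Delta$, so one of them reaches $0$ before time
$\varrho^2$. The same then holds for all points of an interval $I$, which
is $[0,\varrho]$ or $[-\varrho,0]$.

Let $v\in I$ reach $0$ at time $u$. Then $Z_u\to0$ as the starting point
tends to $v$ in $\mathbb H$. This follows from continuity of the flow
before time $u$, and from (\ref{revb}) on a short interval ending at $u$.
Hence $f_t(v)=f_{t-u}(0)=\gamma(t-u)$, and
$f_t(I)\subset\gamma[t-\varrho^2,t]$.

By (\ref{cone}), the harmonic measure of $\gamma[t-\varrho^2,t]$ in $H_t$,
seen from $z$, is bounded below. By Beurling's estimate it is at most
$C(y^{-1}\operatorname{diam}\gamma[t-\varrho^2,t])^{1/2}$, which tends to
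zero. This is a contradiction. $\Box$

\medskip
Let $N^*_\kappa\subset N_\kappa$ be the Borel set of $\omega$ for which
$\sqrt\kappa\,\omega$ satisfies the assumptions of Lemma 4.3 for some
rational $x$.

\medskip\noindent\emph{Trajectories.} Let $\kappa\geq4$ and
$W=\sqrt\kappa B$. A trajectory is a positive solution of
$$dX=\frac2X\,dt-dW-dh,\qquad dD=-\frac{2D}{X^2}\,dt,$$
where $h$ is nondecreasing. It dies when $X$ reaches $0$. Put
$$K=X/D,\qquad ds=X^{-2}dt,\qquad d\Lambda=K^{-1}ds .$$
We call $s$ the \emph{clock} and $\Lambda$ the \emph{loss}. Up to constant
factors, $K$ and $\Lambda$ are the quantities of Lemma 4.3 for $U=W+h$.
Brownian scaling of the pair $(X,D)$ does not change $K$, $s$ or
$\Lambda$.

A trajectory is \emph{free} while $h$ is constant. The clock of a free
trajectory runs to infinity, and $D=D_0e^{-2s}$. In this clock, $\log X$
and $\log K$ are Brownian motions with variance $\kappa$ and drifts
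$2-\kappa/2$ and $4-\kappa/2$.

For two free trajectories with $X'<X$, put $\rho=1-X'/X$. Then
$\rho K=(X-X')/D$. Since $d\log(X-X')=-2\,dt/(XX')$, we have
\begin{equation}\label{gap}
d\log(\rho K)=-\frac{2\rho}{1-\rho}\,ds,\qquad
\frac{X-X'}{D'}\ \textrm{is nondecreasing},
\end{equation}
where $s$ is the clock of $X$.

\medskip\noindent\emph{Kicks.} Let a trajectory have $X=x$ and $K=\bar K$
at a stopping time $\tau$. For small $\delta>0$, put
$\sigma=\tau+x^2/\log^2(1/\delta)$. The \emph{kick of size} $\delta$ is the
shift $k$ which increases linearly from $0$ to $\delta x$ on
$[\tau,\sigma]$ and is constant elsewhere. Thus
$\|k\|=\delta\log(1/\delta)$.

For $\theta\in[0,1]$, the \emph{branch} $(X^\theta,D^\theta)$ with amplitude
$\theta$ continues the trajectory with $dh=\theta\,dk$. The branch
$\theta=0$ is the \emph{trunk}. Both $X^\theta$ and $D^\theta$ are
nonincreasing in $\theta$.

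The kick is \emph{regular} if $|W-W_\tau|\leq x/4$ on $[\tau,\sigma]$. This
fails with probability at most $C\exp(-c\log^2(1/\delta))$. During a
regular kick with $\delta\leq\delta_0$, every branch has
$X\in[x/2,3x/2]$ and $K\in[\bar K/2,2\bar K]$. Its clock advances by at
most $4/\log^2(1/\delta)\leq1/5$, and its loss by at most $1/\bar K$. The
linear equations for $D^\theta$ and $X^\theta-X^{\theta'}$ give, for
$\theta<\theta'$,
\begin{equation}\label{kick}
\frac23\leq\frac{D^\theta_\sigma}{D_\tau}\leq1,\qquad
\frac23\leq\frac{X^\theta_\sigma-X^{\theta'}_\sigma}{\delta x(\theta'-\theta)}\leq1 .
\end{equation}
The \emph{grid branches} are those with $\theta\in J^{-1}\mathbb Z$, where
$J=\lceil\delta\bar K\rceil$.

\medskip\noindent\emph{Strategies.} A strategy starts from deterministic
values $X_0\in\mathbb Q$ and $D_0$, and consists of successive moves.
Move $n$ defines a finite list of kicks and observes the resulting
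branches. At a stopping time it selects one continuation of the
trajectory, which uses one or two of these kicks. The amplitudes are
taken from a deterministic finite set. The next move starts from the
selected continuation. Kicks which are never reached, in particular
those after a failed move, are set equal to $0$.

The selection is made after the kicks have occurred, so the selected
perturbation is not adapted. However, each kick is adapted. Hence every
\emph{deterministic} choice of labels and amplitudes in move $n$ gives a
shift. Let $\mathcal A_n$ consist of these finitely many shifts and $0$.
Let $\mathcal A$ be the set of finite sums $h_1+\dots+h_n$ with
$h_l\in\mathcal A_l$. In all our strategies,
$\sum_n\max_{h\in\mathcal A_n}\|h\|<\infty$.

\medskip\noindent{\bf Lemma 4.4} Suppose that, with positive probability,
all moves succeed before time $1$, and the selected trajectory has
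$K\geq1$, has finite total loss, and visits both $K=2$ and $K=3$ in
infinitely many moves. If $\mathcal A$ has dimension at most $d$, and
$p>d\geq1$, then $\Cp_{1,p}(N^*_\kappa)>0$.

{\bf Proof.} On this event, let $h$ be the sum of the selected
perturbations. Let $T\leq1$ be the limit of the end times of the moves.
Since $K$ has no limit at $T$, the trajectory dies at $T$. So $W+h$
satisfies the assumptions of Lemma 4.3. Each partial sum of $h$ is the
realized value of a member of $\mathcal A$. Now apply Corollary 3.3 to
$\kappa^{-1/2}\mathcal A$. $\Box$

\medskip
For $\kappa>4$ the time restriction is easily met. The selected
trajectory lies below the free one started at $X_0$. If $X_0$ is small,
the latter dies before time $1$ with probability at least $9/10$. We fix
such an $X_0$, and use $D_0$ to make $K_0$ as large as we wish.

We shall often use the following bound. Let trials take place on
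successive intervals between stopping times. Suppose that a trial
succeeds with conditional probability at least $\pi$ whenever a given
condition holds at its start. Then the probability that the condition
is met at least $n$ times and no trial succeeds is at most $(1-\pi)^n$.

\subsection{The case $4<\kappa<8$}

The next two lemmas hold for $4\leq\kappa<8$. Put
$\alpha=8/\kappa-1\in(0,1]$.

\medskip\noindent{\bf Lemma 4.5} With probability at least
$1-CK_0^{-\alpha/4}$, a free trajectory has $K\geq K_0^{1/2}$ at all times
and total loss at most $K_0^{-1/2}$.

{\bf Proof.} The first bound holds because $K^{-\alpha}$ is a martingale
in the clock. The loss is $I/K_0$, where $I=\int_0^\infty(K_0/K_s)\,ds$.
Since $E(K_0/K_s)^{\alpha/2}$ decays exponentially, splitting the integral
into unit intervals shows that $EI^{\alpha/2}<\infty$. $\Box$

\medskip
A branch completes an $(\eps,R)$-\emph{dive} when it has visited $K=2$ and
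then $K=R$. We require that, since the start of the kick, it has had
$K\geq1$ and loss at most $\eps$.

\medskip\noindent{\bf Lemma 4.6} Let $\eps\in(0,1]$ and $R\geq C/\eps$.
Consider a kick with $\delta\leq\delta_0$ and $\bar K\geq R/\delta$. The
conditional probability that some grid branch completes an
$(\eps,R)$-dive before the clock of the trunk has advanced by $1/\delta$
is at least
$$c(\eps,R)\,\delta^\alpha\quad\textrm{if }\kappa>4,\qquad\qquad
c(\eps,R)\,\delta/\log\bar K\quad\textrm{if }\kappa=4 .$$

{\bf Proof.} We use the second moment method, as in [SZ10]. Scale so that
$x=1$, and condition on the history up to the end of a regular kick. For
a grid amplitude $\theta\in[1/2,1]$, let $E_\theta$ be the event that this
branch succeeds.

1. The branch reaches $K=R$ with probability at least $c\bar K^{-\alpha}$.
Given this event, $\log K^\theta$ has drift $-\kappa\alpha/2$ until it hits
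$\log R$. Its expected occupation density at $u\geq\log R$ is then at most
$C\min\{1,(\bar Ke^{-u})^\alpha\}$. So the expected loss during this
descent is at most $C/R$.

By (\ref{gap}) and (\ref{kick}),
$X^0/X^\theta\geq1+\delta\bar K/(3K^\theta)$. The expected advance of the
clock of the trunk is therefore at most
$$C\int_{\mathbb R}\min\{1,(3e^u/\delta\bar K)^2\}\min\{1,(\bar Ke^{-u})^\alpha\}\,du
\leq C\log(1/\delta).$$
Hence, with conditional probability at least $1/2$, the descent has loss
at most $\eps/4$ and uses at most $1/(2\delta)$ units of that clock.

Next, with probability $c(\eps,R)$, the Brownian motion $\log K^\theta$
visits $\log2$ and returns to $\log R$ within $\eps/2$ units of its clock,
while staying positive. The clock of the trunk is slower than that of
the branch. Thus $P(E_\theta)\geq c(\eps,R)\bar K^{-\alpha}$.

2. By Theorem 2.4, applied at time $\sigma$ with threshold $2/\bar K$, and
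by (\ref{kick}),
$$P(E_\theta\cap E_{\theta'})\leq C\bar K^{-\alpha}(1+J|\theta-\theta'|)^{-\alpha}.$$
The Cauchy--Schwarz inequality now gives
$$P\Big(\bigcup_\theta E_\theta\Big)\geq
c(\eps,R)\,J\bar K^{-\alpha}\Big/\sum_{j=1}^Jj^{-\alpha}.$$
Since $J=\lceil\delta\bar K\rceil$, this is the assertion. $\Box$

\medskip\noindent{\bf Theorem 4.7} If $4<\kappa<8$, then
$\Cp_{1,p}(N^*_\kappa)>0$ for every $p>1$.

{\bf Proof.} Choose $R_n\geq C2^n$, $n\geq0$, so large that the failure
probabilities in Lemma 4.5 for $K_0=R_n$ have sum at most $1/10$. Move
$n\geq1$ starts with $K=R_{n-1}$. Put
$$\ell_n=\Big\lceil\frac{n+4}{c(2^{-n},R_n)\,\delta_n^\alpha}\Big\rceil,\qquad
e_n=\delta_n\log(1/\delta_n),\qquad e_0=1.$$
Since $\alpha<1$, we can choose $\delta_n\leq\delta_0$ so small that
\begin{equation}\label{small}
e_n\leq e_{n-1}/2,\qquad|\mathcal A_1|\cdots|\mathcal A_{n-1}|\,\ell_ne_n\leq1 .
\end{equation}

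Let the trajectory run freely. Since $\log K$ has positive drift, there
is a deterministic clock time after which $K\geq R_n/\delta_n$ forever,
with probability at least $1-e^{-n-4}$. From this time on, make $\ell_n$
trials of Lemma 4.6 on consecutive clock intervals of length
$1/\delta_n$, all from the same trunk. Select the first branch which
completes a $(2^{-n},R_n)$-dive. Its amplitude is rational. We restrict it
to a deterministic finite set, at the cost of a further probability
$e^{-n-4}$.

The total failure probability, including the time restriction, is at
most $1/5+3\sum_ne^{-n-4}<1$. Move $n$ has loss at most
$R_{n-1}^{-1/2}+2^{-n}$, which is summable.

Let $e_{n+1}\leq\eps<e_n$. In a member of $\mathcal A$, keep the first $n-1$
terms, round the $n$-th amplitude down to a multiple of $\eps/e_n$, and
drop the later terms. The error is at most $3\eps$. By (\ref{small}) there
are at most $2/\eps$ possible results. So Lemma 4.4 applies with $d=1$.
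$\Box$

\subsection{The case $\kappa=4$}

Now a free trajectory never dies, so kicks are also needed to finish in
finite time. Moreover, a single trunk offers too few trials to make up
for the factor $1/\log\bar K$ in Lemma 4.6. We obtain more trials from
branches which have moved to a much smaller scale than the trunk.

Say that a trajectory is at \emph{level} $m$ if $X\leq e^{-m}$ and
$m\leq\log K\leq m^{2.5}$. Put $m'=m^{1.1}$ and $\delta=m^{-0.01}$. All kicks
in the next lemma have size $\delta$.

\medskip\noindent{\bf Lemma 4.8} i) For large $m$ there is a move which,
with probability at least $1-Cm^{-0.1}$, leads from level $m$ to level
$m'$ in time at most $1/m$, with $K\geq1$ and loss at most $1/m$. It
selects one of at most $m^2$ kicks, with amplitude $1$.

ii) Let $\eps,R$ be as in Lemma 4.6, and let $m\geq m_*(\eps,R)$. Then the
move can be made to contain an $(\eps,R)$-dive. This adds at most
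$CR^{-1/4}$ to the failure probability and $\eps+R^{-1/2}$ to the loss. It
uses a second kick, chosen among at most $m^4$, with a rational amplitude.

{\bf Proof.} 1. We describe one round. Kick the trunk, and call the branch
$\theta=1$ the fork. Put $Q=\log(X^0/X^1)$. After a regular kick,
$Q_\sigma\in[\delta/3,2\delta]$. Since $\kappa=4$, the process $Q$ is then a
local martingale, with
$$d\langle Q\rangle=4(e^Q-1)^2ds^0=4(1-e^{-Q})^2ds^1 .$$
Here $s^0$ and $s^1$ are the clocks of the trunk and the fork.

Wait until $Q$ leaves $(\delta/6,3m')$. Call the round \emph{deep} if it
leaves at the top. This has probability at least $c\delta/m'$. From a
starting point $u_0$, the expected local time at $u$ before the exit is
at most $2\min\{u_0,u\}$. So the expected advance of $s^0$ is at most
$$\int_{\delta/6}^\infty\frac{\delta\,du}{(e^u-1)^2}\leq6 .$$
In the same way, the expected advance of $s^1$ is at most $Cm'^2$ from any
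starting point. By the Markov property, this advance exceeds $m^{2.4}$
with probability at most $C\exp(-cm^{0.2})$.

A round which is not deep ends at the exit time. A deep round continues
for $m^2$ further units of $s^1$. In case ii) we use this period for
$\lfloor\delta m^2\rfloor$ consecutive trials of Lemma 4.6, with the fork in
the role of the trunk.

2. Carry out $\lfloor m^{1.8}\rfloor$ successive rounds from the same free
trunk. With probability at least $1-Cm^{-0.1}$, all of the following hold.

(a) All kicks are regular.

(b) The trunk has $K\geq e^{m/2}$ forever, and loss at most $e^{-m/2}$. Each
fork, continued freely after its kick, has $K\geq e^{m/5}$ forever, and
loss at most $e^{-m/5}$.

(c) $\log X^0$ stays within $m/2$ of its initial value during the first
$m^{1.9}$ units of $s^0$.

(d) The waits for the exits use at most $m^{1.9}/2$ units of $s^0$ in
total. Each of them uses at most $m^{2.4}$ units of the clock of its fork.

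(e) At least $cm^{0.69}$ rounds are deep. In every deep round, $Q\geq2m'$
during the extra period.

Here (b) follows from Lemma 4.5, and (d) from step 1 and Markov's
inequality. For (c) and (e) we use binomial and Gaussian tail bounds,
together with $d\langle Q\rangle\leq4\,ds^1$.

On this event, an extra period advances $s^0$ by at most $m^2e^{-4m'}$. So
all rounds together use at most $m^{1.9}$ units of $s^0$, and they take
time at most $m^{1.9}e^{-m}$. The clock of any fork, counted from the start
of the move to the end of its round, is at most $2m^{2.4}$. Since
$X^1\leq X^0$, the fork satisfies
$$\log K\leq m^{2.5}+m/2+4m^{2.4}\leq2m^{2.5}$$
throughout its round.

3. In case i), select the fork of the first deep round when $Q$ reaches
$3m'$.

In case ii), step 2 provides at least $cm^{2.68}$ trials which start with
$R/\delta\leq\bar K\leq\exp(2m^{2.5})$. Each such trial succeeds with
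conditional probability at least $c(\eps,R)m^{-2.51}$. Outside a further
probability $\exp(-c(\eps,R)m^{0.17})$, some dive is completed. Select the
first one.

In both cases the selected state has $X\leq e^{-2m'}$ and
$0\leq\log K\leq2m^{2.5}$. Let it run freely for $m'$ units of its clock.
With probability at least $1-Ce^{-cm'}$, the process $\log X$ moves by at
most $m'$. Meanwhile $\log D$ decreases by $2m'$. So the trajectory ends at
level $m'$, after a further time at most $m'e^{-2m'}$. During this last
run, the loss and the minimum of $K$ are controlled by (b) in case i),
and by Lemma 4.5 with $K_0=R$ in case ii). $\Box$

\medskip\noindent{\bf Theorem 4.9} $\Cp_{1,p}(N^*_4)>0$ for some $p<\infty$.

{\bf Proof.} Start at a large level $m_1$, and put $m_{n+1}=m_n^{1.1}$. At
indices $n_1<n_2<\cdots$ use the move of Lemma 4.8 ii), with parameters
$(2^{-j},R_j)$. At all other indices use the move of i). Restrict the
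rational amplitude in move $n_j$ to a finite set $\Theta_j$. Choose these
objects inductively, with
$$m_{n_j}\geq m_*(2^{-j},R_j),\qquad m_{n_j}\geq|\Theta_1|\cdots|\Theta_{j-1}| .$$
If $m_1$, $R_j$ and $\Theta_j$ are large enough, all moves succeed with
probability at least $1/2$. The total time is then less than $1$, and the
total loss is finite.

Members of $\mathcal A_n$ have norm at most $m_n^{-1/200}$. For small $\eps$,
let $n$ be the last index with $m_n^{-1/200}>\eps$. Drop all terms after
the $n$-th. In the last move of type ii) up to $n$, if there is one, round
the amplitude to a multiple of $\eps$. The error is at most $3\eps$. The
number of possible results is at most
$$\frac2\eps\,m_n\prod_{l\leq n}m_l^7\leq\frac2\eps\,m_n^{78}\leq2\eps^{-d}$$
for an absolute constant $d$. Lemma 4.4 completes the proof. $\Box$

\subsection{The case $\kappa\geq8$}

Now $K$ does not tend to infinity along a free trajectory. We make it
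grow by selecting a branch which narrowly escapes death. Put
$\lambda=(\kappa+4)/(\kappa-4)$. Fix $q>1$ and $\nu\in(0,1)$ with
$q<(1-\nu)\lambda$.

\medskip\noindent{\bf Lemma 4.10} Let $\eps\in(0,1]$ and
$\bar K\geq K_*(\eps)$. Consider a kick of size $\delta=\bar K^{-\nu}$. With
conditional probability at least $1-(\log\bar K)^{-1/4}$, some grid branch
completes an $(\eps,\bar K^q)$-dive.

{\bf Proof.} Fix $\mu<1-\nu$ with $q<\mu\lambda$. We shall choose an integer
$R$, then $M\geq8$, and then $K_*$, all depending on $\eps$. We may assume
that the kick is regular.

1. We construct a sequence of trials. Put $\tau_0=\sigma$ and $\theta_1=1$.
Let $\tau_i$ be the first time at which $X^{\theta_i}=X^0/M$. Define
$\theta_{i+1}<\theta_i$ by $X^{\theta_{i+1}}_{\tau_i}=X^0_{\tau_i}/2$.

On $[\tau_{i-1},\tau_i]$, let $\rho=1-X^{\theta_i}/X^0$. In the clock of the
trunk,
$$d\rho=\rho\Big(\kappa-4-\frac{2\rho}{1-\rho}\Big)ds+\sqrt\kappa\,\rho\,d\tilde B,$$
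where $\tilde B$ is a Brownian motion. Since $1-\rho\geq1/M$, the drift of
$e^{M\rho}$ is at least $M(\kappa-4)\rho$. Hence
$$\Sigma_i:=\int_{\tau_{i-1}}^{\tau_i}\frac{2\rho}{1-\rho}\,ds$$
has expectation at most $C_M$. By (\ref{gap}),
$K^0\geq(\rho K^0)_{\tau_{i-1}}e^{-\Sigma_i}$ on this interval. As $\log K^0$
has nonpositive drift, $\tau_i$ almost surely occurs before the trunk dies.

Let $n_*=\lfloor(\log\bar K)^{1/2}\rfloor$. Iterating, we get
$$\min_{[\tau,\tau_{n_*}]}K^0\geq\bar K^{1-\nu}\,2^{-n_*}\exp\Big(-\sum_{i\leq n_*}\Sigma_i\Big).$$
By Markov's inequality, the right side exceeds $M\bar K^\mu$ with
probability at least $1-C_M(\log\bar K)^{-1/2}$. In the clock, $1/K^0$ has
drift $(\kappa-4)/K^0$. So the expected loss of the trunk before it reaches
$K=\bar K^\mu$ is at most $C\bar K^{-\mu}$.

Up to $\tau_i$, every branch $\theta\leq\theta_i$ has $X^\theta\geq X^0/M$ and
$D^\theta\leq D^0$. Thus $K^\theta\geq K^0/M$, and its loss is at most $M^3$
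times that of the trunk. Call $\tau_i$ \emph{good} if, up to $\tau_i$, all
these branches have $K\geq\bar K^\mu$ and loss at most $\bar K^{-\mu/2}$. We
have shown that $\tau_1,\dots,\tau_{n_*}$ are all good with probability at
least $1-C_M(\log\bar K)^{-1/2}$.

It remains to find $\pi=\pi(\eps)>0$ with the following property. After a
good $\tau_i$, some grid branch completes the dive before $\tau_{i+1}$ with
conditional probability at least $\pi$.

2. Take a good $\tau_i$ as the origin of time. Scale so that
$X^{\theta_i}=1$ and $X^0=M$. By (\ref{gap}) and (\ref{kick}),
$$X^\theta-X^{\theta'}\leq2J(\theta'-\theta)D^\theta,\qquad
D^\theta\leq M\bar K^{-\mu}\qquad(\theta<\theta'\leq\theta_i).$$
Let $\Theta$ be the set of grid amplitudes with $X^\theta\in[2,3]$. For large
$\bar K$ it follows that
\begin{equation}\label{mass}
\sum_{\theta\in\Theta}D^\theta\geq1/3 ,
\end{equation}
and that $\theta+R/J<\theta_i$ for $\theta\in\Theta$. We call the branch
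$\theta+R/J$ the partner of $\theta$.

Fix $\theta\in\Theta$ and omit the superscript. Let $a\leq3\bar K^{-\mu}$ be
the current value of $D$, and put $\beta=1-4/\kappa$. We define an event
$E_\theta$ in four stages. The constants $C_2,C_3,C_4,t_0$ below depend only
on $\kappa$. The terms $o(1)$ are deterministic and tend to zero as
$\bar K\to\infty$.

(a) Let $\sigma_1$ be the first time at which $K=4R$. In the clock,
$DX^{-4/\kappa}$ is an exponential martingale. Under the measure $P_1$ which
it defines, $\log K$ has drift $-\kappa/2$ and $\log X$ has drift
$-2-\kappa/2$. Let $A_1$ be the event that
$$\sigma_1\leq t_0/3,\qquad\Lambda_{\sigma_1}\leq C_2/R,\qquad
D_{\sigma_1}\leq a^{1+4/\kappa-o(1)},$$
where the loss is counted from the start of the kick.

We have $P_1(A_1)\geq1/2$ for suitable constants. Indeed, under $P_1$ the
integral $\int_0^\infty X^2ds$ is finite, the expected occupation density of
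$\log K$ is bounded, and the law of large numbers applies to the clock at
$\sigma_1$. Since $X^\beta=4R\,DX^{-4/\kappa}$ at $\sigma_1$, we obtain
\begin{equation}\label{tilt}
E\big[X_{\sigma_1}^\beta;A_1\big]\geq ca .
\end{equation}

(b) Let $\rho$ now be the relative gap to the partner. At the end of the
kick, $\rho K\in[R/2,2R]$. By (\ref{gap}), $\rho\leq2R/K\leq1/2$ up to
$\sigma_1$. On $A_1$ this gives
$\int2\rho(1-\rho)^{-1}ds\leq8R\Lambda_{\sigma_1}\leq8C_2$. Hence
$\rho_{\sigma_1}\geq e^{-8C_2}/8$.

Two given points are swallowed at different times with positive
probability. By monotonicity there is thus a constant $C_3$ such that the
following has probability at least $1/C_3$: the partner dies within $C_3$
units of the clock, and meanwhile $K\in[R/C_3,C_3R]$. We require this. We
then require that, within $\eps/2$ further units, $K$ visits $2$ and then
$R$ while staying in $[1,2C_3R]$.

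Let $\sigma_2$ be the end of this stage. The stage has conditional
probability at least $c(\eps,R)$, and loss at most $C_3^2/R+\eps/2$. It takes
time at most $(C_3+1)(2C_3Ra)^2\leq t_0/3$. Moreover
$X_{\sigma_2}=RD_{\sigma_2}\geq cX_{\sigma_1}$.

(c) We require $X$ to reach $1$ before $0$. This has conditional
probability $X_{\sigma_2}^\beta$. Given this event, $\log X$ has drift
$(\kappa-4)/2$ and $\log K$ has drift $\kappa/2$. So with conditional
probability at least $1/2$, the passage takes time at most $t_0/3$, has
$K\geq R/C_4$ and loss at most $C_4/R$, and ends with
$$D\leq D_{\sigma_2}X_{\sigma_2}^{4/(\kappa-4)-o(1)}\leq a^{\lambda-o(1)} .$$
We require these properties too. At the end of the passage,
$K=1/D\geq\bar K^q$, because $q<\mu\lambda$.

(d) Finally, we require the branch to survive for a further time $t_0$.
This has a fixed positive probability.

3. Choose $R$ so large that $(C_2+C_3^2+C_4)/R\leq\eps/2$. On $E_\theta$ the
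branch completes the dive by time $t_0$. By (\ref{tilt}) and the Markov
property, $P(E_\theta)\geq c(\eps)D^\theta$.

On $E_\theta$ the branch $\theta$ is alive at time $t_0$ and its partner is
dead. The branches die in order, so at most $R$ of the events $E_\theta$
can occur together. By (\ref{mass}),
$$P\Big(\bigcup_{\theta\in\Theta}E_\theta\Big)\geq\frac{c(\eps)}{3R}=:2\pi .$$

The number $\pi$ does not depend on $M$. Take $M$ so large that, with
probability at least $1-\pi$, the rescaled driver moves by at most $M/8$
before time $t_0$. For large $M$, on this event
$X^{\theta_{i+1}}\geq3M/8$ and $X^0\leq2M$ up to time $t_0$. So $\tau_{i+1}$
occurs after $t_0$. This proves the property stated at the end of step 1.

The failure probability in the lemma is therefore at most
$$C_M(\log\bar K)^{-1/2}+(1-\pi)^{n_*},$$
which is less than $(\log\bar K)^{-1/4}$ for large $\bar K$. $\Box$

\medskip\noindent{\bf Theorem 4.11} If $\kappa\geq8$, then
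$\Cp_{1,p}(N^*_\kappa)>0$ for some $p<\infty$. For $8\leq\kappa\leq9$ one can
take $p=2$.

{\bf Proof.} Choose an integer $p\geq2$ with $\nu>q^{-p}$. If $\kappa\leq9$,
then $\lambda\geq13/5>3\sqrt3/2$. In this case we take $q=\sqrt3$, $p=2$, and
$\nu$ slightly larger than $1/3$.

1. In move $n$, apply Lemma 4.10 to the trajectory $(X,b_nD)$, and select
the first branch which completes the dive. At indices $n_1<n_2<\cdots$,
take $b_{n_j}=1$ and $\eps=2^{-j}$. At all other indices take $b_n=2^n$ and
$\eps=1$. The original trajectory then has $K\geq1$. Its loss is at most
$2^{-j}$ in move $n_j$, and at most $2^{-n}$ in any other move $n$. It visits
$K=2$ in each move $n_j$.

Let $A_n$ be the value of $K/b_n$ at the start of move $n$. It is
deterministic, and $A_{n+1}=A_n^qb_n/b_{n+1}$. Hence
$\log A_n=a_0q^n+O(n)$. By the choice of $K_0$ we can make $a_0$ as large as
we wish, uniformly in the sequence $(n_j)$. So we can arrange that
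$$A_n\geq K_*(1),\qquad A_{n_j}\geq K_*(2^{-j}),\qquad
\sum_n(\log A_n)^{-1/4}\leq1/2 .$$
The event in Lemma 4.4 then has positive probability.

2. Fix $\nu'\in(q^{-p},\nu)$ and put $I_l=[\nu'a_0q^l,a_0q^l]$. The kick of
move $l$ has norm at most $C\exp(-\nu'a_0q^l)$. It has at most $Ce^{|I_l|}$
grid amplitudes.

To cover $\mathcal A$ at scale $e^{-u}$, drop the moves with $\nu'a_0q^l>u$.
This causes an error at most $Ce^{-u}$, and $n=O(\log u)$ moves remain. For
each of them, $\mathcal A_l$ has an $(e^{-u}/n)$-net with at most
$Cn\exp|I_l\cap[0,u]|$ elements.

Since $\nu'>q^{-p}$, no point belongs to more than $p$ of the intervals
$I_l$. The points of $(a_0q^l,\nu'a_0q^{l+p})$ belong to at most $p-1$ of
them. For large $u$, such points fill a fixed positive proportion of
$[0,u]$. So the logarithm of the covering number is at most
$(p-c)u+O(\log^2u)$. Thus $\mathcal A$ has dimension at most some
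$d\in[1,p)$, and Lemma 4.4 applies. $\Box$

\section{Regularity of the Schramm--Loewner map}

\noindent{\bf Theorem 5.1} For $\kappa>0$ the following are equivalent:

i) $\kappa<4$;

ii) $N_\kappa$ is slim;

iii) the SLE$_\kappa$ trace, as a map from $\Omega$ to $C([0,1];\mathbb C)$,
has a quasi-continuous version.

{\bf Proof.} Theorems 4.2, 4.7, 4.9 and 4.11 show that i) and ii) are
equivalent.

Let $\kappa<4$. For each $y>0$, the value $f_t(iy)$ is continuous in
$(t,\omega)$. By (\ref{hol}), it converges to the trace as $y\downarrow0$,
uniformly in $t$ and in $\omega\notin\bigcup_{n\geq n_0}O_n$. The capacities
of this open set tend to zero as $n_0\to\infty$. So i) implies iii).

Now let $\Gamma$ be a quasi-continuous version. Let $\mathcal G$ be the set
of pairs $(\omega,\gamma)$ such that $\gamma$ is a trace of
$\sqrt\kappa\,\omega$. We claim that $\mathcal G$ is closed. Suppose that
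$(\omega_n,\gamma_n)\in\mathcal G$ converges to $(\omega,\gamma)$. Convergence of
the drivers implies that the domains $H^n_t$ converge to $H_t$ in the
kernel sense. Convergence of the curves implies that the kernel is the
unbounded component of $\mathbb H\setminus\gamma[0,t]$. This proves the claim.

Suppose that $\Gamma$ is continuous off an open set $O$. Then
$$O'=O\cup\{\omega:(\omega,\Gamma(\omega))\notin\mathcal G\}$$
is open and contains $N_\kappa$. It differs from $O$ by a null set, so it
has the same capacities as $O$. Hence iii) implies ii). $\Box$

\medskip\noindent{\bf Corollary 5.2} Let $(\omega_\tau)_{\tau\geq0}$ be the
stationary Ornstein--Uhlenbeck process on $\Omega$. If $\kappa<4$, then
almost surely $\sqrt\kappa\,\omega_\tau$ has a trace for every $\tau$. If
$4<\kappa\leq9$, then almost surely there are arbitrarily large $\tau$ for
which it has no trace.

{\bf Proof.} For $\kappa<4$, apply Theorem 2.2 to $\limsup_nO_n$. For
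$4<\kappa\leq9$, Theorems 2.2, 4.7 and 4.11 show that $N^*_\kappa$ is visited
with positive probability. The assertion follows from the ergodicity of
the process. $\Box$

\medskip
Finally, no single capacity detects $N_\kappa$ for all $\kappa\geq4$.

\medskip\noindent{\bf Proposition 5.3} If $\kappa>256+160rp$, then
$\Cp_{r,p}(N_\kappa)=0$.

{\bf Proof.} For small $y$, let $\Phi(\omega)=\sup_ty|f_t'(iy)|$. By
Gronwall's inequality and (\ref{revb}), two solutions of (\ref{rev}) with the
same starting point and $Y_0\leq1$ differ by at most
$3\|V-\tilde V\|_\infty/Y_0$ on $[0,1]$. By Cauchy's estimate, $\Phi$ is
$C/y$-Lipschitz in the supremum norm.

The same bound shows that moving $t$ to a grid of mesh $y^4$ changes
$y|f_t'(iy)|$ by at most $\sqrt y$. The exceptional event comes from the
modulus of continuity of $\omega$, and has probability smaller than any
power of $y$.

For $\kappa>16$ and fixed $t$, Corollary 3.5 of [RS05], with its parameter
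$b$ equal to $1/4$, gives $P(y|f_t'(iy)|\geq\sqrt y)\leq Cy^{\kappa/64}$. Hence
$P(\Phi>2\sqrt y)\leq Cy^{\kappa/64-4}$. Apply Lemma 3.1 with
$S=\|\cdot\|_\infty$, $b=1/y$ and $\chi=\sqrt y$. We obtain
$$\Cp_{r,p}(\Phi>3\sqrt y)\leq Cy^{\kappa/64-4-5rp/2}.$$
This is summable over dyadic $y$. Koebe's distortion theorem and Theorem
2.3 complete the proof. $\Box$

\end{document}
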